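\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}

\title[Unitary cohomology of $\SL_N(\Z)$ at the rank]{Non-vanishing unitary cohomology of integral special linear groups from one intersection point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\geqslant 2$, and let $\pi_N$ be the representation of $\SL_N(\Z)$ on the real functions on $\F_5^N\setminus\{0\}$ with sum zero. We give a short proof that $H^{N-1}(\SL_N(\Z);\pi_N)\neq 0$, so that $\SL_N(\Z)$ fails property $(T_{N-1})$ of Bader--Sauer. The failure for $N=3$ and $N=4$ was established by Br\"uck--Hughes--Kielak--Mizerka with the help of a computer. Our argument consists of intersecting one torus with two submanifolds, and it is the same for all $N$.
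\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's property $T$ can be read off from the first cohomology with unitary coefficients, and asking for vanishing in further degrees leads to higher versions of it. Following Bader--Sauer \cite{BS}, a group has property $(T_n)$ if its cohomology vanishes in degrees $1,\dots,n$ for every unitary representation without non-zero invariant vectors. They proved that $\SL_N(\Z)$ has property $(T_{N-2})$ when $N\geqslant 3$ \cite[Theorem A]{BS}.

Br\"uck--Hughes--Kielak--Mizerka \cite[Theorem 1.1]{BHKM} showed that this is sharp for $N\in\{3,4\}$, and that a finite-dimensional orthogonal representation witnesses the sharpness. We reprove their theorem by hand, without the restriction on $N$.

\begin{thm}\label{thm:main}
Let $N\geqslant 2$, and let $\pi_N$ be the orthogonal representation of $\SL_N(\Z)$ on the functions $\F_5^N\setminus\{0\}\to\R$ with sum zero. Then $\pi_N$ has no non-zero invariant vectors, and
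\[
H^{N-1}(\SL_N(\Z);\pi_N)\neq 0 .
\]
The same holds for reduced cohomology. In particular, $\SL_N(\Z)$ does not have property $(T_{N-1})$.
\end{thm}

The proof in \cite{BHKM} passes through Borel--Serre duality and the Voronoi complex, and ends with a machine computation of the kernel of a Laplacian. That computation also gives the exact dimension of the cohomology for the two representations chosen there. Our representations are different, and we do not address these dimensions.

Detecting cohomology by intersecting submanifolds is a classical method, see Millson--Raghunathan \cite{MR}. The idea behind our proof, to pair the cycle of a Levi subgroup with that of a unipotent radical, is due to Ash--Borel \cite{AB}, who use it to obtain non-zero classes for suitable finite-index subgroups of general arithmetic groups. Our Levi cycles, which are of type $\GL_{N-1}$, were studied for $N=3$ by Ash \cite{Ash} and Lee--Schwermer \cite{LS}. They also occur among the special cycles of Branchereau \cite{Bra}, who relates them to Eisenstein classes in degree $N-1$.

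The existence of \emph{some} representation as in Theorem~\ref{thm:main} can be deduced, for every $N$, from work of Avramidi--Nguyen-Phan \cite[Theorem 2]{ANP}. They show that the $(N-1)$st Betti numbers of congruence subgroups are unbounded, so the cohomology of these subgroups cannot all come from $\SL_N(\Z)$. They intersect the same Levi cycles with compact flats. This requires a linking criterion on the sphere at infinity, a density argument, and congruence covers of unspecified depth in which the signs of the intersections can be controlled.

Our contribution is a direct argument at a fixed level, in which a single formula lists all the intersections and there is only one of them. Beyond linear algebra, it uses Minkowski's lemma, the transfer, and the class dual to a submanifold.

\medskip

We proceed in three steps. In Section~\ref{sec:setup} we reduce the theorem to finding a non-zero equivariant map from $\pi_N$ to $H^{N-1}(M;\R)$, where $M$ is a classifying manifold for the congruence subgroup of level five. In Section~\ref{sec:submanifolds} we attach a submanifold of $M$ to each non-zero vector in $\F_5^N$, which gives an equivariant map. In Section~\ref{sec:nontrivial} we see that the map is non-zero, because a certain torus meets one of the submanifolds once and misses another.

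\section{Cohomology via a congruence subgroup}\label{sec:setup}

Fix $N\geqslant 2$. Write $G=\SL_N(\Z)$, let $\Gamma$ be the kernel of $G\to\SL_N(\F_5)$, and put $A=\F_5^N\setminus\{0\}$. Vectors are columns, and $|\cdot|$ is the Euclidean norm.

\subsection{The manifold $M$}
Let $K$ be the open convex cone of positive definite symmetric real $N\times N$ matrices. For $q\in K$ and $v\in\R^N$ we write $q(v)=v^tqv$. The group $G$ acts properly on $K$ by
\[
g.q=g^{-t}qg^{-1}.
\]
By Minkowski's lemma, principal congruence subgroups of level at least three are torsion free. Hence $\Gamma$ acts freely, and $M=\Gamma\backslash K$ is a smooth manifold and a classifying space for $\Gamma$. As $\Gamma$ is normal, $G$ acts on $M$ and on its cohomology.

\subsection{Relation to the cohomology of $G$}
Since $G/\Gamma$ is finite, the transfer shows that $H^n(G;V)\cong H^n(\Gamma;V)^G$ for every $\R G$-module $V$ \cite[Proposition III.10.4]{Bro}. The representation $\pi_N$ is finite dimensional, trivial on $\Gamma$, and self-dual. Therefore
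\begin{equation}\label{eq:transfer}
H^n(G;\pi_N)\cong\bigl(H^n(M;\R)\otimes\pi_N\bigr)^G\cong\Hom_G\bigl(\pi_N,H^n(M;\R)\bigr).
\end{equation}

\subsection{Dual classes}\label{sec:dual}
We call a submanifold \emph{closed} if it is closed as a subset, and \emph{co-oriented} if its normal bundle is oriented. A closed co-oriented submanifold $Z\subset M$ of codimension $n$ has a dual class in $H^n(M;\R)$, namely the image of the Thom class under $H^n(M,M\setminus Z;\R)\to H^n(M;\R)$; see \cite[\S\S10--11]{MS}. This class is natural under diffeomorphisms. If $T$ is a compact oriented $n$-manifold without boundary and $\tau\colon T\to M$ is a smooth map transverse to $Z$, then the value of the dual class on $\tau_*[T]$ is the number of points of $\tau^{-1}(Z)$, counted with signs.

\section{A family of submanifolds of $M$}\label{sec:submanifolds}

For $v\in\Z^N\setminus\{0\}$, consider the affine hyperplane $E_v=\{f\in\R^N \mid f^tv=1\}$, oriented as the boundary of the half-space $\{f^tv\leqslant 1\}$, and the map
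\[
\phi_v\colon K\to E_v,\qquad \phi_v(q)=\frac{qv}{q(v)}.
\]
This is a submersion: it is the restriction of the linear surjection $q\mapsto qv$ from symmetric matrices onto $\R^N$, followed by the radial projection of $\{f^tv>0\}$ onto $E_v$. Hence
\[
Y_v=\{q\in K \mid \phi_v(q)\in\Z^N\}
\]
is a closed submanifold of $K$ of codimension $N-1$ (possibly empty), and the orientation of $E_v$ co-orients it. Geometrically, $Y_v$ consists of the inner products for which $\Z v$ is an orthogonal direct summand of $\Z^N$.

For $g\in G$ we have $\phi_{gv}(g.q)=g^{-t}\phi_v(q)$. The matrix $g^{-t}$ preserves $\Z^N$, has determinant one, and carries the half-space of $v$ to that of $gv$. So
\begin{equation}\label{eq:equivariance}
g.Y_v=Y_{gv}\quad\text{as co-oriented submanifolds.}
\end{equation}

For $a\in A$, let $Z_a$ be the union of the $Y_v$ over all $v\in\Z^N$ with $v\equiv a \pmod 5$.

\begin{lemma}\label{lem:submanifold}
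The union defining $Z_a$ is locally finite and disjoint. Thus $Z_a$ is a closed co-oriented submanifold of $K$ of codimension $N-1$.
\end{lemma}

\begin{proof}
Let $q\in Y_v$, and let $\lambda$ and $\Lambda$ be the smallest and largest eigenvalues of $q$. As $\phi_v(q)$ is a non-zero integral vector,
\[
1\leqslant|\phi_v(q)|\leqslant\frac{\Lambda|v|}{\lambda|v|^2}.
\]
So $|v|\leqslant\Lambda/\lambda$, and a compact subset of $K$ meets only finitely many $Y_v$.

Now let $q\in Y_v\cap Y_w$ with $v\equiv w\pmod 5$, where we may assume that $q(w)\leqslant q(v)$. The integer
\[
m=\phi_v(q)^tw=\frac{v^tqw}{q(v)}
\]
is congruent to $\phi_v(q)^tv=1$ modulo $5$, and $|m|\leqslant 1$ by the Cauchy--Schwarz inequality. Hence $m=1$. This gives $q(v-w)=q(w)-q(v)\leqslant 0$, and so $v=w$.
\end{proof}

By \eqref{eq:equivariance}, we have $g.Z_a=Z_{ga}$ as co-oriented submanifolds. In particular, $\Gamma$ preserves $Z_a$ and its co-orientation, so $\Gamma\backslash Z_a$ is a closed co-oriented submanifold of $M$. Let $c_a\in H^{N-1}(M;\R)$ be its dual class. Then $g.c_a=c_{ga}$ for all $g\in G$, and we obtain a $G$-equivariant linear map
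\begin{equation}\label{eq:map}
c\colon\pi_N\to H^{N-1}(M;\R),\qquad \xi\mapsto\sum_{a\in A}\xi(a)\,c_a .
\end{equation}

\begin{example}
For $N=2$, the quotient of $M$ by scaling is an icosahedron with its twelve vertices removed. The vertices are the pairs $\pm a$ with $a\in A$, and $Z_a$ projects to the five edges leaving $\pm a$. The torus of the next section is a loop around the vertex $\pm(0,1)^t$, which is adjacent to $\pm(1,0)^t$ but not to $\pm(2,0)^t$.
\end{example}

\section{Non-triviality of cohomology}\label{sec:nontrivial}

For $x\in\R^{N-1}$, put
\[
u_x=\begin{pmatrix}1&0\\x&I_{N-1}\end{pmatrix}
\qquad\text{and}\qquad
q_x=u_x^tu_x\in K .
\]
If $k\in 5\Z^{N-1}$, then $u_{-k}\in\Gamma$ and $u_{-k}.q_x=q_{x+k}$. Hence $x\mapsto q_x$ induces a smooth map
\[
\tau\colon T=\R^{N-1}/5\Z^{N-1}\to M .
\]
Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$, and let $e\in A$ be the reduction of $e_1$.

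\begin{lemma}\label{lem:intersection}
The class $c_e$ takes the value $\pm1$ on $\tau_*[T]$, and $c_{2e}$ takes the value $0$.
\end{lemma}

\begin{proof}
Write a non-zero $v\in\Z^N$ as $(s,w)\in\Z\times\Z^{N-1}$, and set $y=w+sx$. Then $u_xv=(s,y)$, and so
\begin{equation}\label{eq:formula}
\phi_v(q_x)=\frac{(s+x^ty,\;y)}{s^2+|y|^2}.
\end{equation}
Suppose that $q_x\in Y_v$ and $s\neq 0$. Since $|y|<1+|y|^2\leqslant s^2+|y|^2$, the last $N-1$ coordinates of \eqref{eq:formula} form an integral vector of length less than one. Thus $y=0$. The first coordinate is then $1/s$, so $s=\pm1$.

If $v$ reduces to $2e$, then $s\notin\{0,\pm1\}$. Hence no $q_x$ lies in $Z_{2e}$.

If $v$ reduces to $e$ and $q_x\in Y_v$, then $s=1$ and $x=-w\in5\Z^{N-1}$. Hence $0$ is the only point of $T$ that $\tau$ can send to $\Gamma\backslash Z_e$. Taking $v=e_1$ in \eqref{eq:formula} gives
\[
\phi_{e_1}(q_x)=\Bigl(1,\ \frac{x}{1+|x|^2}\Bigr).
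\]
At $x=0$ this is integral, and its derivative is an isomorphism onto the tangent space of $E_{e_1}$. So $\tau$ meets $\Gamma\backslash Z_e$ exactly once, and transversally. Both claims now follow from Section~\ref{sec:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G$ acts transitively on $A$. An invariant vector of $\pi_N$ is therefore a constant function with sum zero, and so it is zero.

The function with value $1$ at $e$, value $-1$ at $2e$, and value $0$ elsewhere lies in $\pi_N$. The map \eqref{eq:map} sends it to $c_e-c_{2e}$, which is non-zero by Lemma~\ref{lem:intersection}. Hence $H^{N-1}(G;\pi_N)\neq0$ by \eqref{eq:transfer}.

As $\pi_N$ is finite dimensional, the bar cochain complex of $G$ with coefficients in $\pi_N$ is the algebraic dual of the bar chain complex with coefficients in $\pi_N^*$. The coboundaries are thus precisely the cochains vanishing on all cycles. This condition is closed under pointwise convergence, so reduced and non-reduced cohomology agree. Finally, the complexification of $\pi_N$ is a unitary representation without non-zero invariant vectors and with non-zero cohomology in degree $N-1$, so $G$ does not have property $(T_{N-1})$.
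\end{proof}

\begin{remark}
The proof works verbatim with $5$ replaced by any larger prime. For $N\geqslant3$ it also works with the prime $3$, provided that we replace $2e$ by the reduction of $e_2+e_3$. Indeed, if $v=(s,w)\equiv e_2+e_3\pmod 3$ and $q_x\in Y_v$, then $s\neq\pm1$, so $s=0$. Now \eqref{eq:formula} shows that $w/|w|^2$ is integral, which is impossible since $|w|>1$. This yields representations of dimensions $25$ and $79$ for $N=3$ and $N=4$, respectively.
\end{remark}

\end{document}
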